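\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sP}{\mathsf{P}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cind}{c-ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title[Four families and a fifth]{Irreducible mod $p$ representations without admissibility: four families in rank one, a fifth in higher rank}
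\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a non-archimedean local field of residue characteristic $p$. When $\operatorname{char}F\neq2$, Abdellatif divided all irreducible smooth mod $p$ representations of $SL_2(F)$ into four families. We prove this classification in every characteristic and for every reductive group of semisimple $F$-rank one, assuming neither admissibility nor a central character. For $F\neq\QQ_p$ we show that this range is optimal: every group of higher rank has an irreducible representation that does not come from a supersingular representation of a Levi subgroup. A second construction gives such representations of $SL_3(\QQ_p)$. As a result, for every $F$, the classification by supersingular representations holds for $SL_n(F)$ if and only if $n\le2$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

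Let $F$ be a non-archimedean local field of residue characteristic $p$, and $G$ the group of $F$-points of a connected reductive $F$-group. Representations are smooth, with coefficients in an algebraically closed field $C$ of characteristic $p$, for instance $\overline{\FF}_p$.

Barthel and Livn\'e \cite{BL} divided the irreducible representations of $GL_2(F)$ with a central character into four families. Abdellatif \cite[Th\'eor\`eme 1]{Abd} did the same for $SL_2(F)$ when $\operatorname{char}F\ne2$, and expected this hypothesis to be unnecessary. Neither result assumes admissibility, and Xu \cite{Xu1} obtained a result of the same kind for the unramified group $U(2,1)$. For general $G$, Abe, Henniart, Herzig and Vign\'eras \cite{AHHV} proved that every irreducible \emph{admissible} representation is of the form
\[ I(P,\sigma,Q)=\Ind_{P(\sigma)}^G\bigl(e(\sigma)\otimes\St_Q^{P(\sigma)}\bigr), \]
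where $\sigma$ is a supersingular representation of the Levi subgroup of $P$.

Admissibility is a real restriction. However, the non-admissible representations of $GL_n(F)$ in \cite{GLS,LS} are built from representations of $GL_2(F)$ by parabolic induction, so they do not call the shape of the classification into question. Henniart and Vign\'eras \cite{HV} defined supersingularity for all irreducible representations with a view to classifying them all, and Xu \cite{Xu2} showed that the argument of Barthel and Livn\'e breaks down for $GL_3$. We determine here how far the classification itself extends.

\subsection*{Presentation of the main results}
Call an irreducible representation \emph{standard} if it is isomorphic to some $I(P,\sigma,Q)$ with $\sigma$ irreducible and supersingular, but not necessarily admissible. The \emph{rank} of $G$ will mean its semisimple $F$-rank. Let $B=ZU$ be a minimal parabolic subgroup and $G'$ the normal subgroup generated by $U$.

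\begin{thm}\label{one}
Let $G$ have rank one, with $F$ of any characteristic. Every irreducible representation of $G$ belongs to exactly one of the following families, where $\nu$ denotes an irreducible (hence finite-dimensional) representation of $Z$:
\begin{enumerate}
\item the extensions $e(\nu)$ to $G/G'$, for $\nu$ trivial on $Z\cap G'$;
\item the principal series $\Ind_B^G\nu$, for $\nu$ non-trivial on $Z\cap G'$;
\item the special series $e(\nu)\otimes\St_B^G$;
\item the supersingular representations.
\end{enumerate}
\end{thm}

In particular \cite[Th\'eor\`eme 1]{Abd} holds in characteristic $2$. In higher rank a new family appears.

\begin{thm}\label{two}
Assume that $F\ne\QQ_p$ and $G$ has rank at least two, or that $F=\QQ_p$ and $G$ has adjoint group $PGL_3$. Then $G$ has an irreducible representation that is not standard. It can be chosen neither admissible nor supersingular, and with zero Jacquet module along every proper parabolic subgroup.
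\end{thm}

This applies even to $SL_2(F)\times SL_2(F)$ when $F\ne\QQ_p$. To include more groups over $\QQ_p$, call a simple root $\alpha$ \emph{thick} if $\operatorname{char}F=p$, or if its root group $U_\alpha$ (which contains $U_{2\alpha}$) has dimension at least two over $\QQ_p$. When $F\neq\QQ_p$, all simple roots are thick.

\begin{thm}\label{three}
If $G$ has two thick simple roots, or if its relative Dynkin diagram contains a simple edge, then $G$ has an irreducible representation that is not standard.
\end{thm}

\begin{cor}\label{iff}
In each of the following cases, all irreducible representations of $G$ are standard if and only if $G$ has rank at most one:
\begin{enumerate}
\item $F\ne\QQ_p$ and $G$ is arbitrary;
\item $F$ is arbitrary and $G$ is an inner form of $SL_n$ or $GL_n$;
\item $F$ is arbitrary and $G$ is almost $F$-simple, of rank different from two.
\end{enumerate}
\end{cor}

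\subsection*{Plan of the article}
Section \ref{recall} fixes notation and states the results that we quote. Section \ref{heights} introduces a height function, which we use to show that certain representations defined by generators and relations are non-zero. Theorem \ref{one} is proved in Section \ref{rankone}. The new representations are constructed in Section \ref{thick} for thick roots and in Section \ref{pgl} for $PGL_3(\QQ_p)$. In both constructions we identify a generator with a vector of much greater height. Section \ref{end} completes the proofs, and two appendices contain finite computations.

\subsection*{Some remarks}
\begin{rem}
We do not decide the case where $F=\QQ_p$, the rank is at least two, and Theorem \ref{three} does not apply. An almost simple group of this kind has rank two and a multiple edge; examples are $Sp_4(\QQ_p)$ and $G_2(\QQ_p)$.
\end{rem}

\begin{rem}
Several ideas come from earlier work. The finite codimension argument of Section \ref{rankone} goes back to \cite{BL}, and enlarging the scalars by the action of the centre to Berger \cite{Ber}. The functors $\cO_P$ and their cohomology are variants of Emerton's ordinary parts \cite{Em}. Proposition \ref{large} is a quantitative form, for all groups of rank one with a thick root, of a phenomenon found for $GL_2$ by Breuil \cite{Br} and Morra \cite{Mo}: universal supersingular modules can have non-supersingular constituents. Lemma \ref{kakeya} uses the polynomial method of Arsovski \cite{Ar} and Dhar \cite{Dh} for the $p$-adic Kakeya problem (see also \cite{LT}). We claim no novelty for the appendices.
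\end{rem}

\section{Reminders and complements}\label{recall}

\subsection{General notation}
Let $\varpi$ be a uniformiser of $F$, $S$ the maximal split torus centralised by $Z$, and $\Delta$ the set of simple roots. Standard parabolic subgroups are written $P=MN$, and their opposites $\overline P=M\overline N$. The group $G'$ is the image of the product of the isotropic factors of the simply connected cover of the derived group, and $G=ZG'$ \cite[II.3, II.4]{AHHV}.

Fix a special parahoric subgroup $K^0$ in good position with respect to $S$, with pro-$p$ radical $K^+$. For $H=U,\overline U,N,\overline N$ put $H_0=H\cap K^0$ and $H_1=H\cap K^+$. Put also $Z_1=Z\cap K^+$; it is a normal open pro-$p$ subgroup of $Z$. We use constantly that a non-zero representation of a pro-$p$ group has a non-zero fixed vector.

The group $A=\{\mu(\varpi):\mu\in X_*(S)\}$ is central and cocompact in $Z$. For $\alpha\in\Delta$, the valuation of $\alpha$ extends to a homomorphism $v_\alpha:Z\to\QQ$, and $z\in Z$ is \emph{dominant} if all $v_\alpha(z)$ are $\ge0$. For $\gamma\in\Delta$, let $t_\gamma\in A$ be the value at $\varpi$ of a positive multiple of the fundamental coweight of $\gamma$ that lies in the coroot lattice. It is central in the Levi subgroup of the maximal parabolic subgroup $P^\gamma=M^\gamma N^\gamma$ that omits $\gamma$. Put $t=\prod_\gamma t_\gamma$.

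If $\sigma$ is a representation of $M$ and $v\in\sigma$, let $f_v\in\Ind_{\overline P}^G\sigma$ be the function with support $\overline PN_0$ and value $v$ on $N_0$. These functions generate $\Ind_{\overline P}^G\sigma$, and
\begin{equation}\label{fv}
f_{mv}=\sum_{n\in N_0/mN_0m^{-1}}nm\,f_v\qquad(m\in M,\ mN_0m^{-1}\subset N_0).
\end{equation}
For $a\in A$, let $T_a$ be the $G$-automorphism of $\Ind_{\overline B}^G\sigma$ given by the action of $a$ on values. We write $T_\gamma=T_{t_\gamma}$ and $T=T_t$.

\subsection{Weights and supersingularity}
A \emph{weight} is an irreducible representation $V$ of $K^0$. Let $a\in A$ be central in $M$ and strictly contract $N$. The action of $a$ on $\cind_{M\cap K^0}^MV_{\overline N_0}$ is the Satake transform of a central element $T_M$ of $\End_G(\cind_{K^0}^GV)$. Following \cite{HV}, an irreducible representation $\pi$ is \emph{supersingular} if $T_M$ is locally nilpotent on $\Hom_{K^0}(V,\pi)$ for all $V$ and all $M\ne G$. For admissible $\pi$ this is the definition of \cite[I.5]{AHHV}. We use three results of \cite{HV}.

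\begin{enumerate}
\item[(H1)] For $M=Z$ and $a=t$, there is a $G$-embedding
\[(\cind_{K^0}^GV)[T_Z^{-1}]\hookrightarrow\Ind_{\overline B}^G(\cind_{Z\cap K^0}^ZV_{\overline U_0})\]
that carries $T_Z$ to $T$.
\item[(H2)] Let $V_M$ be a weight of $M$ and $\mathcal P=(\overline P\cap K^0)K^+$. There are a weight $V$ and $G$-maps $\cind_{K^0}^GV\rightleftarrows\cind_{\mathcal P}^GV_M$ such that one composite is $T_M$ and the other acts on $\Hom_{\mathcal P}(V_M,\pi)$ by $\sum_{n\in N_1/aN_1a^{-1}}na$.
\item[(H3)] If the line $V^{U_0}$ has stabiliser $(B\cap K^0)K^+$, then $kV^{U_0}$ maps to zero in $V_{\overline N_0}$ for every $k\in K^0$ outside $\overline PN_0$.
\end{enumerate}

\subsection{Traces}
For compact open subgroups $N'\subset N''$ of $N$, write $\Tr_{N'}^{N''}y=\sum_{n\in N''/N'}ny$. Put
\[\cO_P(\pi)=\varinjlim_{N'}\pi^{N'},\qquad \cO=\cO_B,\]
the limit being taken along traces. This is a left exact functor to smooth representations of $M$. With $a$ as above, the operator $\sU_a=\sum_{n\in N_0/aN_0a^{-1}}na$ on $\pi^{N_0}$ induces the action of $a$ on $\cO_P(\pi)$. A vector of $\pi^{N_0}$ has class zero exactly when a power of $\sU_a$ kills it. On $\pi^{U_0}$ the sum may equally be taken over $U_0/aU_0a^{-1}$, so the $\sU_a$ define an action of the monoid of dominant elements of $A$. We write $\sU_\gamma=\sU_{t_\gamma}$.

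An $(M\cap K^0)$-map from a finite-dimensional representation to $\cO_P(\pi)$ lifts equivariantly to $\pi^{N'}$ for $N'=a^{-j}N_0a^j$ with $j$ large. Indeed a linear lift fails to be equivariant only by finitely many vectors, which a trace kills.

\begin{lm}\label{jacquet}
\begin{enumerate}
\item Let $J=J_NJ_MJ_{\overline N}$ be a compact open subgroup with Iwahori factorisation, with $aJ_Na^{-1}\subset J_N$ and $a^{-1}J_{\overline N}a\subset J_{\overline N}$. If $J_M$ normalises $N'$ and fixes $y\in\pi^{N'}$, then $J$ fixes $\Tr_{a^jN'a^{-j}}^{J_N}(a^jy)$ for large $j$.
\item If $\pi$ is admissible, then $\sU_a$ is locally finite on $\pi^{N_0}$.
\item If $\pi$ is supersingular and $P\ne G$, then $\sU_a$ is locally nilpotent on $\pi^{N_0}$.
\end{enumerate}
\end{lm}

\begin{proof}
Part (1) is Jacquet's argument. After a first trace we may assume $N'=J_N$. For large $j$, the vector $a^jy$ is fixed by $J\cap a^jJa^{-j}=(a^jJ_Na^{-j})J_MJ_{\overline N}$, and the sum is its trace to $J$.

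For (2), apply (1) to $J=N_0K'$, where $K'$ is a small congruence subgroup of $K^0$.

For (3), suppose that $\cO_P(\pi)\neq0$. Lift a weight $V_M\subset\cO_P(\pi)$ and apply (1) to the pro-$p$ radical of $\mathcal P$. We get an element of $\Hom_{\mathcal P}(V_M,\pi)$ on which the operator of (H2) is not nilpotent. Hence $T_M$ is not locally nilpotent on $\Hom_{K^0}(V,\pi)$.
\end{proof}

We call an irreducible representation $\pi$ of $G$ \emph{exotic} if
\begin{enumerate}
\item[(E1)] $\pi_N=0$ for every proper parabolic subgroup $MN$;
\item[(E2)] for some $\gamma\in\Delta$, the operator $\sU_\gamma$ is not locally finite on $\pi^{U_0}$.
\end{enumerate}
By Lemma \ref{jacquet}, an exotic representation is neither admissible nor supersingular.

\section{Heights}\label{heights}

In this section $\Delta\neq\emptyset$, and the coefficient field may be any extension of $C$.

\subsection{Definitions}
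Let $Z_0$ be the maximal compact subgroup of $Z$. Everything in this section also holds for $Z_0=\bigcap_\alpha\ker v_\alpha$, a choice that we make only in Section \ref{rankone}. In both cases $Z/Z_0$ is a lattice. Put $K=Z_0K^0$, and fix an \emph{injective} homomorphism $h:Z/Z_0\to\RR$ with $h(\alpha^\vee(\varpi))>0$ for $\alpha\in\Delta$. Then $h(t_\gamma)>0$ for all $\gamma$.

By \cite[4.4.3, 4.4.4]{BT}, we have $G=UZK=\overline UZK$ and $U\cap\overline UK=U_0$. Moreover, if $z$ is dominant and $KzK$ meets $Uz'K$ or $\overline Uz'K$, then $h(z')\le h(z)$. Applying this to $t^ju\in Kt^j$, with $j$ large, gives
\begin{equation}\label{outside}
u\in U\setminus U_0\ \Longrightarrow\ u\in\overline UzK\text{ with }h(z)<0 .
\end{equation}

Let $\tau$ be a finite-dimensional irreducible representation of $Z_0$; it is trivial on $Z_1$. Put
\[\sigma_\tau=\cind_{Z_0}^Z\tau=\bigoplus_{z\in Z/Z_0}z\tau,\qquad\II_\tau=\Ind_{\overline B}^G\sigma_\tau .\]
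We define the \emph{height} $h(x)$ of a vector in three situations, with $h(0)=-\infty$.
\begin{itemize}
\item In $\cind_K^GW=\bigoplus_{g\in G/K}gW$, it is the largest $h(z)$ such that $x$ has a non-zero component in some $uzW$ with $u\in U$.
\item In $\II_\tau$, it is the supremum of the $h(z)$ such that some $x(u)$, $u\in U$, has a non-zero component in $z\tau$.
\item In a quotient of one of these, it is the infimum of the heights of the representatives.
\end{itemize}
In all cases $h(x+y)\le\max(h(x),h(y))$ and $h(uzx)=h(z)+h(x)$. In $\II_\tau$ we also have $h(T_ax)=h(a)+h(x)$. For $x\in\cind_K^GW$ and $j$ large, $t^jx$ is supported on cosets $uzK$ with $u\in U_0$ and $z$ dominant. Hence
\begin{equation}\label{overshoot}
h(kt^jx)\le h(t^jx)\qquad\text{for all }k\in K\text{ and all large }j.
\end{equation}

Let $E_\tau\subset\II_\tau$ consist of the $K^+$-fixed functions whose restriction to $K$ has values in $\tau$. Thus $E_\tau\simeq\Ind_{\overline I}^K\tau$, where $\overline I=U_1Z_0\overline U_0$. Let $V_\tau\subset E_\tau$ be the $K$-representation generated by the $f_w$ for $w\in\tau$. The restriction of $\tau$ to $Z\cap K^0$ is a sum of characters. If $w$ is an eigenvector, then $f_w$ generates a weight by \cite[\S7]{CL}; its line of $U_0$-fixed vectors is spanned by $f_w$, and it satisfies the hypothesis of (H3). Therefore
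\begin{equation}\label{socle}
V_\tau^{U_0}=\{f_w:w\in\tau\}.
\end{equation}
In particular restriction to $U_0$ is injective on $V_\tau$, since its kernel has no non-zero $U_0$-fixed vector. Put $X_\tau=\cind_K^GV_\tau$.

\subsection{Maps that preserve heights}
\begin{prop}\label{basic}
\begin{enumerate}
\item Let $W\subset E_\tau$ be a $K$-subrepresentation on which restriction to $U_0$ is injective. Then $\cind_K^GW\to\II_\tau$ preserves heights. In particular we may regard $X_\tau$ as a subrepresentation of $\II_\tau$.
\item $X_\tau$ is stable under $T_a$ for $a$ dominant, and $\II_\tau=\bigcup_jT^{-j}X_\tau$. Hence \eqref{overshoot} also holds in $\II_\tau$.
\item For large $j$, there are no $x\in T^jX_\tau$ and $0\neq w\in\tau$ with $h(x-f_w)<h(x)$.
\item The map $w\mapsto f_w$ on $\tau$ induces an isomorphism $\sigma_\tau\simeq\cO(X_\tau)$, and $\cO(Y)\neq0$ for every non-zero subrepresentation $Y\subset X_\tau$.
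\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{outside}, an element $v\in W$ has height $\le0$ in $\II_\tau$, and the $\tau$-component of $v|_U$ is $v|_{U_0}$ extended by zero. The translates of these components by distinct elements of $U/U_0$ have disjoint supports. This proves the claim for vectors of height $0$, and translation by $Z$ gives the general case.

(2) This follows from \eqref{fv}, since the $f_{zw}$ with $z\in Z$ and $w\in\tau$ generate $\II_\tau$.

(3) Such an $x$ would have height $0$, and the $\tau$-component of $x|_U$ would be $1_{U_0}w$. Now $x$ is a sum of vectors $T^j(ut^{-j}v)$, with $u\in U$ and $v\in V_\tau$, and of vectors of negative height. So this component is left invariant under $t^{-j}U_1t^j$. That is impossible once $t^{-j}U_1t^j\not\subset U_0$.

(4) As a representation of $U$, $X_\tau$ is the direct sum of the $Z$-translates of $\cind_{U_0}^UV_\tau$. The latter is the increasing union of its $U'$-direct summands $\Ind_{U_0}^{U'}V_\tau$. By \eqref{socle}, the $U'$-fixed vectors of such a summand are the $\Tr_{U_0}^{U'}f_w$, and further traces are injective on them. Both assertions follow.
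\end{proof}

\begin{prop}\label{strict}
Let $\Pi$ be a representation of $G$, let $U'\subset U$ be a compact open subgroup normalised by $Z_0$, and let $y:\tau\to\Pi^{U'}$ be a $Z_0$-map.
\begin{enumerate}
\item For large $j$ there is a $G$-map $\iota:X_\tau\to\Pi$ with $\iota(f_w)=\Tr_{t^jU't^{-j}}^{U_0}t^jy(w)$.
\item Suppose that $\Pi$ is a quotient of some $\cind_K^GW$ or $\II_{\tau'}$. Suppose also that for some $\lambda\in\RR$ each $y(w)$ has a representative of height $\le\lambda$, and that $\Tr_{U'}^{U''}y(w)$ has height $\lambda$ for all $w\ne0$ and all $U''\supset U'$. Then, for large $j$, there is $c\in\RR$ with $h(\iota x)=h(x)+c$ for all $x\in X_\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{jacquet}(1), $w\mapsto\Tr_{t^jU't^{-j}}^{U_1}t^jy(w)$ is an $\overline I$-map for large $j$. It induces a $K$-map $E_\tau\to\Pi$. Since $f_w$ is the trace from $U_1$ to $U_0$ of the function on $K$ with support $\overline I$ and value $w$ at $1$, restriction to $V_\tau$ gives (1).

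For (2), put $c=\lambda+h(t^j)$. By \eqref{overshoot}, the image of $E_\tau$ has height $\le c$ when $j$ is large. Thus $h(\iota x)\le h(x)+c$. To prove equality we may assume $h(x)=0$. It then suffices to show that, for all $U''\supset U_0$, the $U''$-map
\[\Ind_{U_0}^{U''}V_\tau\longrightarrow\{h\le c\}/\{h<c\}\]
is injective. By \eqref{socle} and the hypothesis on traces it is injective on fixed vectors, hence injective.
\end{proof}

\section{Groups of rank one}\label{rankone}

In this section $G$ has rank one. We identify $C_c^\infty(U,\sigma)$ with the functions in $\Ind_{\overline B}^G\sigma$ supported in $\overline BU$. By the Bruhat decomposition, $U$ acts trivially on the quotient.

\subsection{Representations killed by $\cO$}
\begin{lm}\label{trivial}
If a subrepresentation $Y\subset\Ind_{\overline B}^G\sigma$ contains no non-zero $f_v$, then $G'$ acts trivially on $Y$.
\end{lm}

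\begin{proof}
Suppose that $Y$ contains a non-zero function supported in $U'=t^{-j}U_0t^j$. Then it contains a $U'$-fixed one, whose translate by $t^j$ is some $f_v\ne0$. Hence $Y\cap C_c^\infty(U,\sigma)=0$, so $U$ and its conjugates act trivially on $Y$.
\end{proof}

\begin{lm}\label{ordzero}
Let $\pi$ be irreducible and not supersingular. If $\cO(\pi)=0$, then $G'$ acts trivially on $\pi$.
\end{lm}

\begin{proof}
There are a weight $V$ and a map $\varphi:\cind_{K^0}^GV\to\pi$ with $\varphi T_Z^j\ne0$ for all $j$. Embed $Y=(\cind_{K^0}^GV)[T_Z^{-1}]$ in $\Ind_{\overline B}^G\sigma$ by (H1). Let $Y_0\subset Y$ be the subrepresentation formed by the $T_Z^{-i}x$ such that $\varphi(T_Z^jx)=0$ for large $j$. By \eqref{fv}, the space $\sigma_1=\{v:f_v\in Y\}$ is stable under $Z$.

Let $v\in\sigma_1$. For large $i$, the vector $T^if_v$ is the image of a $U_0$-fixed $x\in\cind_{K^0}^GV$ with $T_Zx=\sU_tx$. Since $\cO(\pi)=0$, we have $\varphi(T_Z^jx)=\sU_t^j\varphi(x)=0$ for large $j$. Thus $\Ind_{\overline B}^G\sigma_1\subset Y_0$. Lemma \ref{trivial}, applied to $Y/\Ind_{\overline B}^G\sigma_1$, shows that $G'$ acts trivially on $Y/Y_0$.

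Take $0\ne x\in V$. The group $G'$ is compactly generated, so it is generated by the stabiliser of $x$ in $G'$ and finitely many other elements. Hence $G'$ fixes the non-zero vector $\varphi(T_Z^jx)$ for large $j$. As $G'$ is normal, $\pi^{G'}=\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{one}}
An irreducible representation of $Z$ is a simple module over $C[Z/Z_1]$, which is finite over the finitely generated central subalgebra $C[A]$. So it is finite-dimensional.

Let $\pi$ be irreducible and not supersingular. If $G'$ acts trivially, then $\pi$ is in the first family because $G=ZG'$. Otherwise $\cO(\pi)\ne0$ by Lemma \ref{ordzero}. Let $C'$ be the subfield of the division ring $\End_G\pi$ generated by $C$ and the centre of $G$. We work over $C'$ and take $Z_0=\ker v_\alpha$, where $\Delta=\{\alpha\}$. This group is compact modulo the centre of $G$, which acts by scalars. So $\cO(\pi)$ contains a finite-dimensional irreducible $C'[Z_0]$-module $\tau$, and the inclusion lifts to some $\pi^{U'}$ as in Section \ref{recall}. Proposition \ref{strict}(1) gives a map $\varphi:X_\tau\to\pi$ such that $\cO(\varphi):\sigma_\tau\to\cO(\pi)$ has as image the $Z$-module generated by $\tau$.

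The map $\varphi$ is not injective, because $X_\tau$ is reducible by Proposition \ref{basic}(3). By Proposition \ref{basic}(4), $\cO(\varphi)$ is not injective either. Since $Z/Z_0\simeq\ZZ$, we can write $\sigma_\tau=\bigoplus_{i\in\ZZ}z^i\tau$. The $Z_0$-span of a non-zero element of the kernel projects onto both the first and the last summand in which that element has a non-zero component. Division as for Laurent polynomials shows that the kernel has finite codimension. Hence $\cO(\pi)$ contains a finite-dimensional irreducible $C'[Z]$-module $\nu$. Starting again with $\tau\subset\nu$, we may assume that $\cO(\varphi)$ has image $\nu$.

Choose a polynomial $\sP$ with $\sP(0)\neq0$ and $\sP(t)\nu=0$. For $w\in\tau$, the vector $\varphi(\sP(T)f_w)$ has class zero in $\cO(\pi)$, so $\varphi T^j\sP(T)=0$ for large $j$. Thus $\varphi T^j$ factors through a surjection
\[\overline\varphi:X_\tau/\sP(T)X_\tau=\II_\tau/\sP(T)\II_\tau=\Ind_{\overline B}^G\bigl(\sigma_\tau/\sP(t)\sigma_\tau\bigr)\longrightarrow\pi .\]
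Sending $v$ to the class of $\overline\varphi(f_v)$ maps the finite-dimensional space $\sigma_\tau/\sP(t)\sigma_\tau$ onto $\nu$. For $v$ in the kernel and $i$ large, $\overline\varphi(f_{t^iv})=0$, and $t$ acts bijectively on this kernel. Therefore $\pi=(\Ind_{\overline B}^G\nu)/Y$, where $Y$ contains no non-zero $f_v$. By Lemma \ref{trivial}, $G'$ acts trivially on $Y$.

Let $\nu_1\subset\nu$ be a non-zero $C[Z]$-submodule. Then $\Ind_{\overline B}^G\nu_1$ maps onto $\pi$, so $G'$ acts trivially on $\Ind_{\overline B}^G(\nu/\nu_1)$. This forces $\nu_1=\nu$. Hence $\nu$ is irreducible over $C$, and so finite-dimensional over $C$.

By \cite[I.4, I.5]{AHHV}, the constituents of $\Ind_{\overline B}^G\nu$ lie in the first three families, and these families are disjoint and consist of irreducible admissible representations that are not supersingular. \qed

\section{Exotic representations when the roots are thick}\label{thick}

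From now on $Z_0$ is compact. It has only finitely many irreducible representations, since $Z_0/Z_1$ is finite.

\subsection{A result in rank one}
\begin{prop}\label{large}
Suppose that $G$ has rank one and that its simple root is thick. For every $\tau$ there are $\tau'$, a constant $c$ and a $G$-map $\iota:X_{\tau'}\to\II_\tau/X_\tau$ with $h(\iota x)=h(x)+c$ for all $x$.
\end{prop}

\begin{proof}
For a smooth $Z_0U$-module $Y$, put $\cO^i(Y)=\varinjlim H^i(U',Y)$, the limit being taken along corestrictions. These are smooth $Z_0$-modules, and they fit into long exact sequences.

We claim that $\cO^0(Y)=\cO^1(Y)=0$ if $U$ acts trivially on $Y$. For $\cO^0$ this holds because indices are powers of $p$. For $\cO^1$ it suffices to treat $Y=\FF_p$.
\begin{itemize}
\item If $\operatorname{char}F=p$, the centre of $U$ contains a copy of $F$. So we can enlarge $U'$ by central elements to a group $U''$ with $U''/U'\simeq(\ZZ/p)^2$. The transfer sends $u\in U''$ to $(u^p)^p$, a $p$-th power in $U'$, and so corestriction vanishes on $H^1(U',\FF_p)$.
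\item If $\operatorname{char}F=0$, then $U'$ is a Poincar\'e group of dimension $d\ge2$ \cite[I.4.5]{Se}. Corestriction on $H^1$ from $t^jU't^{-j}$ to $U'$ is dual to restriction on the finite group $H^{d-1}(U',\FF_p)$, which vanishes for large $j$. Now conjugate by $t^{-j}$.
\end{itemize}

Let $\II^-\subset\II_\tau$ and $X^-\subset X_\tau$ be the subspaces of vectors of height $\le0$, and put $\sigma^-=\bigoplus_{h(z)\le0}z\tau$. The group $U$ acts trivially on $\II^-/C_c^\infty(U,\sigma^-)$, and $C_c^\infty(U,\sigma^-)$ is acyclic for every $U'$. Hence $\cO^1(\II^-)=0$, and $\cO^0(\II^-)$ is spanned by the classes of the vectors $zf_w$ with $h(z)\le0$ and $w\in\tau$. These vectors lie in $X^-$. The connecting map is therefore an isomorphism
\[\cO^0(\II^-/X^-)\simeq\cO^1(X^-).\]

As a $Z_0U$-module, $X^-$ is the direct sum of $X^0=\cind_{U_0}^UV_\tau$ and of the vectors of negative height. By Shapiro's lemma, $H^1(U_0,V_\tau)$ embeds in $\cO^1(X^0)$. It is non-zero, because a non-zero finite-dimensional representation of an infinite pro-$p$ group is not injective. Choose an irreducible $Z_0$-subrepresentation $\tau'\subset\cO^1(X^0)$ and lift it to a $Z_0$-map $y:\tau'\to(\II^-/X^-)^{U'}$.

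If a trace of $y(w)$ had a representative $x$ of negative height, the cocycle $u\mapsto ux-x$ would have no component in $X^0$, so $w$ would be zero. Proposition \ref{strict}(2) thus applies with $\lambda=0$.
\end{proof}

\subsection{Correspondences}
For the rest of this section, all simple roots of $G$ are thick. Put $\widehat T_\gamma=\prod_{\delta\ne\gamma}T_\delta$, so that $T=T_\gamma\widehat T_\gamma$.

A \emph{correspondence} from $\tau$ to $\tau'$ is a $G$-map $g$ from a subrepresentation of $\II_\tau$ to $\II_{\tau'}$, whose image contains $X_{\tau'}$ and which satisfies $h(gx)\le h(x)+c$ for some constant $c$. We call it
\begin{itemize}
\item \emph{$\gamma$-null} if its kernel contains $\widehat T_\gamma^{-j}X_\tau$ for all $j$;
\item \emph{$\gamma$-equivariant} if, for all $\delta\ne\gamma$, its domain is stable under $T_\delta^{\pm1}$ and it commutes with $T_\delta$.
\end{itemize}

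Correspondences can be composed. Let $g'$ go from $\tau'$ to $\tau''$. Some finitely generated subrepresentation $Y$ of its domain has $g'(Y)\supset X_{\tau''}$, and $T^jY\subset X_{\tau'}$ for large $j$. Then $g'T^{-j}g$, on its natural domain, is a correspondence from $\tau$ to $\tau''$. It is $\gamma$-null if $g$ is, and $\gamma$-equivariant if $g$ and $g'$ are.

\begin{lm}\label{loops}
Fix $\alpha\in\Delta$. There exist $\tau$ and, for each $\gamma\in\Delta$, a $\gamma$-null correspondence $g_\gamma$ from $\tau$ to itself, such that $g_\alpha$ is $\alpha$-equivariant.
\end{lm}

\begin{proof}
We first show that, for every $\gamma$, every $\tau$ is the source of a $\gamma$-null and $\gamma$-equivariant correspondence. Let $P=MN$ be the standard parabolic subgroup such that $\gamma$ is the only simple root of $M$, and mark the objects attached to $M$ with a superscript. Apply Proposition \ref{large} to $M$, and let $Y\subset\II^M_\tau$ be the inverse image of $\iota(X_{\tau'}^M)$. Then $\iota^{-1}$ gives a surjection $Y\to X_{\tau'}^M$ with kernel $X_\tau^M$, which raises heights by at most a constant. Let $g$ be the map obtained by applying the exact functor $\Ind_{\overline P}^G$.

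Under the identification $\II_\tau=\Ind_{\overline P}^G\II_\tau^M$, we have $h(x)=\sup_{n\in N}h^M(x(n))$. We also have $X_\tau\subset\Ind_{\overline P}^GX_\tau^M$, as one sees on the generators $f_w$, and likewise for $\tau'$. Finally $t_\delta$ is central in $M$ for $\delta\neq\gamma$. So $g$ has the required properties.

Draw an arrow of colour $\gamma$ from $\tau$ to $\tau'$. We obtain a finite directed graph in which an arrow of each colour leaves each vertex. Choose a strongly connected component that no arrow leaves, and in it a vertex $\tau$ on a cycle of colour $\alpha$. Composition along this cycle gives $g_\alpha$. For $\gamma\ne\alpha$, follow the arrow of colour $\gamma$ from $\tau$ and return to $\tau$ by any path.
\end{proof}

\subsection{The construction}
\begin{prop}\label{exoticthick}
If $G$ has rank at least two and all its simple roots are thick, then $G$ has an exotic representation.
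\end{prop}

\begin{proof}
Take $\alpha$, $\tau$ and $g_\gamma$ as in Lemma \ref{loops}, and write $X=X_\tau$. Choose $m\geq0$ so that $g_\gamma$ maps $Y_\gamma=g_\gamma^{-1}(X)\cap T^{-m}X$ onto $X$ for every $\gamma$. For $n>m$ put
\[D_\gamma=\widehat T_\gamma^mT^nY_\gamma\subset\widehat T_\gamma^nT_\gamma^{n-m}X,\qquad\Gamma_\gamma=g_\gamma\widehat T_\gamma^{-m}T^{-n}.\]
Since $g_\gamma$ is $\gamma$-null, $\Gamma_\gamma$ is defined and zero on $T_\gamma^nX$, which contains $D_\delta$ for all $\delta\ne\gamma$. So $\Gamma=\sum_\gamma\Gamma_\gamma$ is a $G$-map from $D=\sum_\gamma D_\gamma$ to $X$. It agrees with $\Gamma_\gamma$ on $D_\gamma$, and $\Gamma(D_\gamma)=X$. Moreover $\widehat T_\gamma^{-m}X\subset Y_\gamma$, so $T^nX\subset D$, and $\Gamma(T^nX)=0$.

Take $n$ large. Then $h(\Gamma x)<h(x)$ for all $0\ne x\in D$. As $D\subset T^{n-m}X$, Proposition \ref{basic}(3) shows that $f_w\notin(1-\Gamma)D$ for $w\ne0$. The representation $X/(1-\Gamma)D$ is thus non-zero and finitely generated. Let $\pi$ be an irreducible quotient of it, and $q:X\to\pi$ the projection. Since $q=q\Gamma$ on $D$, we have
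\begin{equation}\label{relations}
q(T^nX)=0,\qquad q(\widehat T_\gamma^nX)=\pi\quad\text{for all }\gamma .
\end{equation}

\emph{Proof of} (E1). By \eqref{relations}, $q\widehat T_\gamma^n$ exhibits $\pi$ as a quotient of $X/T_\gamma^nX$. It suffices to show that any map $\varphi:X\to\Ind_{\overline P^\gamma}^G\rho$ that kills $T_\gamma^nX$ is zero. Let $w\in\tau$ be an eigenvector for $Z\cap K^0$. By (H3), the $U_0$-fixed function $\varphi(f_w)$ is supported in $\overline P^\gamma N_0^\gamma$, so it equals $f_v$ for some $v\in\rho$. Then
\[0=\varphi(T_\gamma^nf_w)=\sU_\gamma^nf_v=f_{t_\gamma^nv}.\]
Hence $v=0$, and $\varphi=0$.

\emph{Proof of} (E2). Choose $\beta\neq\alpha$, and suppose that $\sU_\beta$ is locally finite on $\pi^{U_0}$. Since $T_\beta f_w=\sU_\beta f_w$, there is a non-zero polynomial $\sP$ with $q\,\sP(T_\beta)=0$. Choose it of least degree.

Every $x\in X$ can be written $\Gamma x'$ with $x'\in D_\alpha\subset T_\beta X$. The subspace $D_\alpha$ is stable under $T_\beta$, and $\Gamma$ commutes with $T_\beta$ on it. So $q(\sP_1(T_\beta)x)=q(\sP_1(T_\beta)x')$ for every polynomial $\sP_1$. Consequently $q\,\sP_1(T_\beta)T_\beta=0$ implies $q\,\sP_1(T_\beta)=0$, and by minimality $\sP(0)\neq0$. Then $X=T_\beta^nX+\sP(T_\beta)X$, and $q\widehat T_\beta^n$ vanishes on both summands. This contradicts \eqref{relations}.
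\end{proof}

\section{Exotic representations of $PGL_3(\QQ_p)$}\label{pgl}

Here $G=PGL_3(\QQ_p)$, $K=PGL_3(\ZZ_p)$, and $B$ is upper triangular. No root is thick, so Proposition \ref{large} is not available. We use instead a finitely generated representation on which a Hecke operator is surjective but not injective.

\subsection{A module of lattices}
The representation $\cX=\cind_K^G\mathbf 1$ has as basis the homothety classes $[L]$ of lattices in $\QQ_p^3$. A \emph{child} of $L$ is a sublattice $H$ of index $p$. The children correspond to the lines of the projective plane $\mathbb P(L/pL)$, and a \emph{pencil} is the set of the $p+1$ children through a point. Let $\cR_L$ be the space of combinations $\sum c_H[H]$ of children of $L$ such that $\sum c_H1_H=0$. Put
\[\cR=\sum_L\cR_L,\qquad\cY=\cX/\cR .\]

The sum of the $1_H$ over a pencil, or over all children, is $1_L$. So the corresponding sums of the $[H]$ have a common image $s[L]$ in $\cY$. Computing $s[H]$ with the pencil of those children of $H$ that contain $pL$, we find
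\[s\Bigl(\sum_Hc_H[H]\Bigr)=\sum_{L'}\Bigl(\sum_{H\supset L'}c_H\Bigr)[L'],\]
where $L'$ runs over the sublattices of index $p^2$ in $L$ that contain $pL$. Hence $s$ is a $G$-endomorphism of $\cY$, and $s^2[L]=\sum_{L'}[L']$. We call a vector \emph{torsion} if a power of $s$ kills it.

Let $E_i=\langle e_1,\dots,e_i\rangle$, and define $a_i(L)$ by $(L\cap E_i)/(L\cap E_{i-1})=p^{a_i}\ZZ_pe_i$. Then $h([L])=\sum\theta_ia_i$, where $\theta_1>\theta_2>\theta_3$ are real numbers with sum zero. Put $n(L)=a_1+a_2+a_3$ and $\delta(L)=a_1-a_2$. The lattice $L\cap E_2$ has a basis $p^{a_1}e_1$, $p^{a_2}(\eta e_1+e_2)$, and we attach to $[L]$ the disc $D(L)=\eta+p^{\delta(L)}\ZZ_p$.

A \emph{box} is a coset $b=\xi+\Lambda$ of a lattice $\Lambda\subset\QQ_p^2=E_2$. Every homothety class contains exactly one lattice of the form $L_b=\Lambda\oplus\ZZ_p(\xi,1)$. Put $n(b)=n(L_b)$ and
\[H_b=\Lambda+pL_b,\qquad w_b=s[L_b]-[H_b]\in\cY .\]

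\begin{lm}\label{boxes}
If $b'$ runs over the cosets in $b$ of a sublattice $\Lambda'\subset\Lambda$ of index $p^j>1$, then
\[s^{j-1}w_b=\sum_{b'}[L_{b'}]\qquad\text{and}\qquad s^jw_b=\sum_{b'}w_{b'} .\]
In particular, if $\sum c_b1_b=0$, then $\sum c_bs^{j-n(b)}w_b=0$ for large $j$.
\end{lm}

\begin{proof}
For $j=1$, the lattices $L_{b'}$ and $H_b$ form a pencil, which gives the first formula. Applying $s$ gives the second, because the $p$ lattices $H_{b'}$ coincide. The general case follows by induction. For the last assertion, subdivide all the boxes by a common sublattice.
\end{proof}

Let $Y$ be an indeterminate, and define a function on $\QQ_p^2$ with values in $C((Y^{-1}))$ by
\[\Phi[L](\xi)=\sum_{j\,:\,p^j(\xi,1)\in L}Y^{n(L)-3j}.\]
The map $\Phi$ is well defined, kills $\cR$, and satisfies $\Phi s=Y\Phi$. The leading term of $\Phi[L_b]$ is $1_bY^{n(b)}$.

Let $\mathcal E\subset\cX$ be spanned by the classes with disc $\ZZ_p$ or $p^{-1}\ZZ_p$. The corresponding boxes with $n(b)=n$ are cosets of the single lattice $\Lambda_n=p^{\lfloor n/2\rfloor}\ZZ_p\oplus p^{\lceil n/2\rceil}\ZZ_p$. Therefore:
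\begin{equation}\label{edge}
\begin{gathered}
\text{if $0\ne x\in\mathcal E$, then $\Phi(x)\ne0$, and its leading term}\\
\text{is $\psi Y^n$ with $\psi$ invariant under $\Lambda_n$.}
\end{gathered}
\end{equation}

\subsection{Normal forms}
Call a child of $L$ \emph{high} if it does not contain $L\cap E_1$. A high child has height $h([L])+\theta_1$, and its disc is a maximal proper subdisc of $D(L)$. The other children form a pencil. They have height $h([L])+\theta_2$ or $h([L])+\theta_3$, and their disc is $D(L)$ or the next larger one. Each lattice $H$ is a high child of exactly one lattice, namely $H+p^{-1}(H\cap E_1)$.

For $x\in\cX$, let $x_L$ be the part of $x$ supported on the high children of $L$. Let $Q_L$ be the span of these children modulo $\{r_L:r\in\cR_L\}$, and let $\overline x_L$ be the image of $x_L$ in $Q_L$. Call $x$ \emph{reduced} if all its terms have $\delta\ge1$ and if $\overline x_L\ne0$ whenever $x_L\ne0$. Let $\cX^-$ be the span of the classes with $\delta\le0$.

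\begin{lm}\label{normal}
\begin{enumerate}
\item Let $x\in\cX$ have height $\lambda$. If $\overline x_L\neq0$ for some $L$ of height $\lambda-\theta_1$, then the image of $x$ in $\cY$ has height $\lambda$. Otherwise the terms of height $\lambda$ can be replaced, modulo $\cR$, by terms of heights $\lambda-\theta_1+\theta_2$ and $\lambda-\theta_1+\theta_3$.
\item If $x\ne0$ is reduced, every element of $x+\cX^-+\cR$ has height at least $h(x)$.
\item Suppose that the discs of the terms of $x$ lie in $\ZZ_p$. Then $x\equiv x'+x''$ modulo $\cR$, where $x''\in\mathcal E$ and $x'$ is reduced with discs in $\ZZ_p$. If the terms of $x$ have height $\ge\lambda$ and $\delta\le d$, then those of $x'$ have height $\ge\lambda-d(\theta_1-\theta_3)$.
\end{enumerate}
\end{lm}

\begin{proof}
The indicator functions of a pencil are linearly independent. So a non-zero element of $\cR_L$ has a non-zero high part, and its other terms have smaller height and smaller $\delta$. High parts belonging to different classes $[L]$ have disjoint supports.

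Let $r$ be a sum of non-zero elements of distinct spaces $\cR_L$, and let $\mu$ be the largest of their heights. If $\mu>\lambda$, then $x+r$ has height $\mu$. If $\mu\le\lambda$, then $\overline{(x+r)}_L=\overline x_L$ for all $L$ of height $\lambda-\theta_1$. This proves the first assertion of (1), and the second follows from the definition of $Q_L$. The same argument proves (2), after discarding all terms with $\delta\le0$.

For (3), subtract elements of $\cR_L$ to remove the parts $x_L$ with $\overline x_L=0$, successively for $\delta(L)=d-1,\dots,0$. All these $L$ have $D(L)\subset\ZZ_p$.
\end{proof}

\subsection{A surjective operator with a large kernel}
\begin{prop}\label{divisible}
There is an integer $c\ge0$ such that $\cD=s^c\cY$ satisfies $s\cD=\cD$ and contains a non-zero torsion vector.
\end{prop}

\begin{proof}
By Lemma \ref{kakeya} in Appendix \ref{appA}, the indicator function of $p^i\ZZ_p^2$ is a combination of indicator functions of cosets of the lattices
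\[\Lambda_{\eta,m}=\{\xi\in\ZZ_p^2:\xi_1\equiv\eta\xi_2\bmod p^m\}\qquad(\eta\in\ZZ_p),\]
with $m=i+O(\log i)$. These cosets have $n(b)=m$. For large $i$ we have $m<2i$, and Lemma \ref{boxes} gives $s^cw_{p^i\ZZ_p^2}\in s^{c+1}\cY$ for some $c$. The group $G$ permutes the vectors $s[L]-[H]$, with $H$ a child of $L$, transitively. Hence $s^c[H]\in s^{c+1}\cY$ for all $H$, that is, $s\cD=\cD$.

Now let $b_0=p^{i-c-3}\ZZ_p\oplus p^i\ZZ_p$, with $i$ so large that $n(b_0)\ge m$. As $b_0$ is a union of cosets of $p^i\ZZ_p^2$, we have $1_{b_0}=\sum c_b1_b$, where the $b$ are cosets of lattices $\Lambda_{\eta,m}$. The vectors
\[x_0=s^cw_{b_0},\qquad x_1=s^{c+n(b_0)-m}\sum c_bw_b\]
lie in $\cD$, and $x_1-x_0$ is torsion by Lemma \ref{boxes}. By the same lemma, $x_0$ has a representative in $\cX^-$ (subdivide the second coordinate), and $x_1$ has a representative with discs in $\ZZ_p$ (increase $m$).

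Suppose that $x_0=x_1$. Parts (2) and (3) of Lemma \ref{normal} then show that $x_0$ has a representative in $\mathcal E$. The leading term of $\Phi(x_0)$ is $1_{b_0}Y^{2i-2}$. By \eqref{edge}, $b_0$ would be invariant under $\Lambda_{2i-2}=p^{i-1}\ZZ_p^2$, which is false.
\end{proof}

Let $\chi$ be the character $\diag(z_1,z_2,z_3)\mapsto z_3/z_1\bmod p$ of $Z_0$.

\begin{prop}\label{torsion}
There are a $G$-map $\iota$ from $X_\chi$ to the torsion of $\cD$ and a constant $c'$ such that $h(\iota x)=h(x)+c'$ for all $x$.
\end{prop}

\begin{proof}
Take a non-zero torsion vector $y_0\in\cD$. After translating it by a diagonal element, we may assume that it has a representative with discs in $\ZZ_p$. Let $\mathcal M$ be the $Z_0U$-module that it generates.

We claim that heights are bounded below on $\mathcal M\setminus\{0\}$. Decompose $Z_0U$ into cosets of the stabiliser of the disc $\ZZ_p$. A non-zero $y\in\mathcal M$ is then a sum $\sum u_jy_j$, where the $u_j\in U$ move $\ZZ_p$ to distinct cosets of $\ZZ_p$, and the $y_j$ are non-zero torsion vectors represented with discs in $\ZZ_p$. The heights and the values of $\delta$ in these representatives are among those that occur for $y_0$.

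Represent $y_j$ by $x_j'+x_j''$ as in Lemma \ref{normal}(3). Since $\Phi(y_j)=0$ and $y_j\neq0$, statement \eqref{edge} gives $x_j'\ne0$. So $\sum u_jx_j'$ is non-zero and reduced, and its height has a lower bound independent of $y$. Lemma \ref{normal}(2) proves the claim.

It follows that, for elements of $\mathcal M\setminus\{0\}$, the replacement process of Lemma \ref{normal}(1) stops. Their heights are therefore attained by representatives and form a finite set. Let $\lambda$ be the least of them. By Lemma \ref{normal}(1), the map $x\mapsto(\overline x_L)_L$ embeds the non-zero $Z_0U$-module $\{y\in\mathcal M:h(y)\le\lambda\}$ in
\[\bigoplus_{h([L])=\lambda-\theta_1}Q_L=\cind_{U_{L_*}}^UQ_{L_*}.\]
Here $L_*$ is a diagonal lattice of height $\lambda-\theta_1$, and $U_{L_*}$ is its stabiliser in $U$.

For some large $U'$ normalised by $Z_0$, the image meets $\Ind_{U_{L_*}}^{U'}Q_{L_*}$ non-trivially, and so contains a non-zero $U'$-fixed vector of it. By Lemma \ref{Q} in Appendix \ref{appB}, $Z_0$ acts on this vector through $\chi$. All its traces are non-zero, so the traces of the corresponding vector of $\mathcal M$ all have height $\lambda$. Now apply Proposition \ref{strict}.
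\end{proof}

\subsection{The construction}
\begin{prop}\label{exoticpgl}
The group $PGL_3(\QQ_p)$ has an exotic representation.
\end{prop}

\begin{proof}
Lemma \ref{W} in Appendix \ref{appB} provides a $K$-subrepresentation $W\subset E_\chi$ on which restriction to $U_0$ is injective and which has the trivial representation as a quotient. By Proposition \ref{basic}, we may regard $\cind_K^GW$ as a subrepresentation of $T^{-j_0}X_\chi$ for some $j_0$, without changing heights. For $j\geq j_0$, consider the two maps $\cind_K^GW\to\cD$ given by
\[g_1=\iota T^j,\qquad g_2:\cind_K^GW\twoheadrightarrow\cX\twoheadrightarrow\cY\xrightarrow{\ s^c\ }\cD .\]
The image of $g_1$ is torsion, and $g_2$ is surjective and raises heights by at most $c\theta_1$. Take $j$ large, so that $h(g_2x)<h(g_1x)$ for all $x\ne0$.

Suppose that $\iota(f_1)=g_1x-g_2x$. Then $x\neq0$ and $\iota(T^jx-f_1)=g_2x$, so $h(T^jx-f_1)<h(T^jx)$. For large $j$ this contradicts Proposition \ref{basic}(3). The cokernel of $g_1-g_2$ is thus non-zero and finitely generated. Let $\pi$ be an irreducible quotient of it, and $q:\cD\to\pi$ the projection. Since $qg_1=qg_2$, \emph{the torsion of $\cD$ maps onto $\pi$}.

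\emph{Proof of} (E1). Let $N$ be the unipotent radical of the stabiliser of $E_2$. Under the stabiliser of $L$ in $N$, all children of $L$ but one lie in orbits of size $p$. Hence $s$ acts on $\cY_N$ as $\diag(1,1,p)$. Similarly, if $N$ is the unipotent radical of the stabiliser of $E_1$, the formula $s^2[L]=\sum[L']$ shows that $s^2$ acts on $\cY_N$ as $\diag(1,p,p)$. In both cases $s$ is bijective on the quotient $\cD_N$. So the torsion of $\cD$ has image zero in $\cD_N$, and $\pi_N=0$.

\emph{Proof of} (E2). One of the $t_\gamma$ is a power of $a=\diag(p,p,1)$. Suppose that $\sU_a$ is locally finite on $\pi^{U_0}$. The vector $w=w_{\ZZ_p^2}$ is fixed by $U_0$, and $\sU_aw=s^2w$ by Lemma \ref{boxes}. So some polynomial $\sP\ne0$ satisfies $q(\sP(s)s^iw)=0$ for all $i\ge c$. A chain of children from $L$ to $pL$ gives
\[(s^3-1)[L]=s^2w_1+sw_2+w_3,\]
where the $w_i$ are translates of $w$. Thus $(s^3-1)\sP(s)\cD\subset\ker q$. As $s\cD=\cD$, we may divide this polynomial by a power of $s$ so that its constant term is non-zero. It then acts bijectively on the torsion of $\cD$, which therefore lies in $\ker q$. This is a contradiction.
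\end{proof}

\section{Proof of Theorems \ref{two} and \ref{three}}\label{end}

\subsection{Passing from a Levi subgroup to $G$}
Let $S_M$ denote the maximal split central torus of $M$.

\begin{prop}\label{levi}
Let $\sigma$ be an exotic representation of a standard Levi subgroup $M$, trivial on $S_M$. Then $\Ind_{\overline P}^G\sigma$ has an irreducible quotient, and no such quotient is standard.
\end{prop}

\begin{proof}
Every element of $M$ can be multiplied by an element of $S_M$ so as to contract $N_0$. By \eqref{fv}, any one non-zero $f_v$ therefore generates $\Ind_{\overline P}^G\sigma$. So an irreducible quotient exists, and $v\mapsto f_v$ embeds $\sigma$ in every non-zero quotient.

For $v\in\sigma^{U_0\cap M}$ and $a\in A$ dominant, we have $\sU_af_v=f_{\sU_av}$. If $\gamma$ is a simple root of $M$, the elements $t_\gamma$ attached to $G$ and to $M$ have positive powers that agree modulo $S_M$. Hence every non-zero quotient of $\Ind_{\overline P}^G\sigma$ satisfies (E2). The same holds with $G$ replaced by any standard Levi subgroup containing $M$.

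Suppose that some quotient is standard. Write it as $\Ind_{\overline P_1}^G\rho$ with $\rho=e(\sigma_2)\otimes\St$. Here $\sigma_2$ is a supersingular representation of a standard Levi subgroup $M_2\subset M_1$, and $\St$ is a generalised Steinberg representation of $M_1$, which is admissible \cite[I.3]{AHHV}. By \cite[Theorem 1.2]{AHV}, which holds for all smooth representations,
\[(\Ind_{\overline P}^G\sigma)_{\overline N_1}\simeq\Ind_{\overline P\cap M_1}^{M_1}(\sigma_{M\cap\overline N_1}).\]
This representation has a non-zero map to $\rho$. By (E1) we get $M\subset M_1$, and by the previous paragraph $\rho$ satisfies (E2) for some simple root $\gamma$ of $M_1$.

Let $H\subset M_1$ be the image of the simply connected almost simple factor to which $\gamma$ belongs. It contains the element $t_\gamma$ and the subgroup $N^\gamma$ attached to $M_1$. If $H\subset M_2$, then $H$ acts trivially on $\St$, and $\sU_\gamma$ is locally nilpotent on $\rho^{N^\gamma_0}$ by Lemma \ref{jacquet}(3). Otherwise $H$ acts trivially on $e(\sigma_2)$ \cite[II.5]{AHHV}, and $\sU_\gamma$ is locally finite by Lemma \ref{jacquet}(2). Both cases contradict (E2).
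\end{proof}

\subsection{Conclusion}
Let $M$ be a standard Levi subgroup of rank at least two. It has an exotic representation trivial on $S_M$ in each of the following two cases.

\begin{itemize}
\item \emph{All simple roots of $M$ are thick.} By Hilbert's Theorem 90, $M/S_M$ is the group of $F$-points of a reductive group. Apply Proposition \ref{exoticthick} to it and inflate.
\item \emph{$M$ has relative type $A_2$ and a simple root that is not thick.} Then $F=\QQ_p$, and all root groups of $M$, being conjugate, have dimension one. So the isotropic factor of the adjoint group of $M$ is $PGL_3$. The image of $M$ in $PGL_3(\QQ_p)$ contains that of $SL_3(\QQ_p)$, so it is normal of finite index. The representation of Proposition \ref{exoticpgl} restricts to it as a finite direct sum of irreducible representations. All of them satisfy (E1), and at least one satisfies (E2).
\end{itemize}

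Theorem \ref{two} follows from Proposition \ref{levi} with $M=G$. For Theorem \ref{three}, take for $M$ the Levi subgroup defined by the two thick roots, or by the two ends of the simple edge. Corollary \ref{iff} follows from Theorems \ref{one} and \ref{three}: in rank zero there is nothing to prove, and a connected Dynkin diagram of type $A_2$ or of rank at least three contains a simple edge. \qed

\appendix

\section{Small boxes as sums of tubes}\label{appA}

\begin{lm}\label{kakeya}
If $p^m>2i(p-1)p^i$, then the indicator function of $p^i\ZZ_p^2$ is an $\FF_p$-linear combination of indicator functions of cosets of the lattices $\Lambda_{\eta,m}$, $\eta\in\ZZ_p$.
\end{lm}

\begin{proof}
For $0\le u<p^i$, put $z_u=(1+Y)^{1+pu}\in\FF_p[[Y]]$ and $d_u=\prod_{u'\ne u}(z_u-z_{u'})$. The $Y$-adic valuation of $z_u-z_{u'}$ is $p^{1+v_p(u-u')}$, so that of $d_u$ is $i(p-1)p^i$.

For an integer $\xi\ge0$, the divided difference $\sum_uz_u^\xi/d_u$ is the complete symmetric polynomial of degree $\xi-p^i+1$ in the $z_u$, or zero if this degree is negative. Its value at $Y=0$ is $\binom{\xi}{p^i-1}$. By Lucas's theorem, this is $1$ if $\xi\equiv-1\bmod p^i$ and $0$ otherwise. On pairs of non-negative integers, the indicator function of $(-1,-1)+p^i\ZZ_p^2$ is therefore the constant coefficient of
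\[\sum_{u,u'}\frac{(1+Y)^{(1+pu)\xi_1+(1+pu')\xi_2}}{d_ud_{u'}} .\]
Each denominator has valuation less than $p^m$, and $(1+Y)^{p^m}=1+Y^{p^m}$. So the constant coefficient of each term depends only on its exponent modulo $p^m$. It is thus a function on $\ZZ_p^2/\Lambda_{\eta,m}$, with $\eta=-(1+pu')/(1+pu)$. We conclude by density and translation.
\end{proof}

\section{Two computations for $GL_3(\FF_p)$}\label{appB}

\begin{lm}\label{Q}
For a diagonal lattice $L$, the group $Z_0$ acts through $\chi$ on the vectors of $Q_L$ fixed by $U_L$.
\end{lm}

\begin{proof}
Identify $L/pL$ with $\FF_p^3$, and restrict functions to the affine plane $\{(\xi_1,\xi_2,1)\}$. The children that are not high give the lines $\xi_2=\text{constant}$ and the line at infinity. We obtain an equivariant map from $Q_L$ to the space of functions on $\FF_p^2$ modulo functions of $\xi_2$.

This map is injective, because every relation $\sum c_\ell1_\ell=0$ between affine lines extends to an element of $\cR_L$. Indeed, summing the relation along a line shows that the sum of the $c_\ell$ over any one parallel class equals the sum of all the $c_\ell$. Give the line at infinity the opposite of this sum as its coefficient.

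A function fixed by all translations modulo functions of $\xi_2$ is a multiple of $\xi_1$ modulo such functions. The group $Z_0$ acts on $\xi_1$ through $\chi$.
\end{proof}

\begin{lm}\label{W}
There is a $K$-subrepresentation $W\subset E_\chi$ on which restriction to $U_0$ is injective and which has the trivial representation as a quotient.
\end{lm}

\begin{proof}
Let $W_d$ be the part of bidegree $(d,d)$ of the domain $C[x_1,x_2,x_3,y_1,y_2,y_3]/(x\cdot y)$. For $g\in GL_3(\FF_p)$, evaluate $x$ at the first row of $g$ and $y$ at the last column of $g^{-1}$. This gives a $K$-map $W_d\to E_{\chi^{-d}}$.

The space $W_{p-1}$ has dimension $\binom{p+1}2^2-\binom p2^2=p^3$. The element $(x_1y_3)^{p-1}$ maps to $f_1$, which generates the Steinberg representation $V_{\mathbf 1}$, also of dimension $p^3$. So $W_{p-1}\simeq V_{\mathbf 1}$, and evaluation on $U_0$ is injective on $W_{p-1}$. Multiplication by $x_1y_3$, which equals $1$ on $U_0$, embeds $W=W_{p-2}$ in $W_{p-1}$. Hence evaluation on $U_0$ is injective on $W$, and $W\subset E_\chi$ because $\chi^{2-p}=\chi$.

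Put $d=p-2$. On polynomials of bidegree $(d,d)$, the linear form $\frac1{d!}(\sum_i\partial_{x_i}\partial_{y_i})^d$ is invariant under $GL_3$. It sends the monomial $x^\mu y^\mu$ to $\mu!\ne0$, and the other monomials to zero. For $|\mu|=d-1$, it sends $(x\cdot y)x^\mu y^\mu$ to $(d+2)\mu!=0$. It therefore defines a non-zero invariant linear form on $W$.
\end{proof}

\end{document}
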